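\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dS}{\,{\rm d}S}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\Gi}{{\Gamma_{\rm in}}}
\newcommand{\Go}{{\Gamma_{\rm out}}}
\newcommand{\Vi}{V_{\rm in}}
\newcommand{\Vo}{V_{\rm out}}
\newcommand{\un}{u_\perp}
\newcommand{\rb}{\varrho_\partial}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
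\newtheorem{rmk}{Remark}

\begin{document}

\title{Steady compressible Navier--Stokes--Fourier system with large inflow and outflow: existence and the critical heat transfer coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady flows of a viscous heat-conducting gas through a bounded three-dimensional domain. The boundary velocity and the inflow density are prescribed and may be arbitrarily large, and heat leaves through the boundary by Newton's law with a coefficient $L>0$. The pressure is $\vr^\gamma+\vr\vt$ and the viscosities grow like $(1+\vt)^\alpha$ with $\alpha<1$. We find an explicit number $L_*$, determined by the mass and volume fluxes of the data, with the following property. For $L>L_*$ a variational entropy solution exists for every volume force and every outer temperature, while for $L<L_*$ there is none if the outer temperature is high. If the inflowing volume does not exceed the outflowing one, then $L_*\le0$ and all $L$ are admitted. For suitable transport coefficients the result covers every $\gamma>\frac32$, including the monatomic gas with any $\alpha\in(\frac12,1)$.
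\end{abstract}

\section{Introduction}\label{s1}

Let $\Omega\subset\R^3$ be a bounded domain with outer normal $\vc n$. A steady flow of a gas with density $\vr\ge0$, velocity $\vu$ and temperature $\vt>0$ obeys the Navier--Stokes--Fourier (NSF) system
\begin{equation}\label{NSF}
\begin{aligned}
\Div(\vr\vu)&=0,\\
\Div(\vr\vu\otimes\vu)-\Div\bS+\nabla p&=\vr\vc f,\\
\Div\big(\vr(\tfrac12|\vu|^2+e)\vu+p\vu-\bS\vu+\vc q\big)&=\vr\vc f\cdot\vu .
\end{aligned}
\end{equation}
Here $\vc f$ is a given force. The viscous stress $\bS$, the pressure $p$, the internal energy $e$ and the heat flux $\vc q$ are specified in Section \ref{s2}.

We are interested in flows which pass through $\Omega$. For a given field $\vu_B$ we write $\un=\vu_B\cdot\vc n$, $\Gi=\{\un<0\}$, $\Go=\{\un>0\}$ and require
\begin{equation}\label{BC}
\vu=\vu_B\ \text{ on }\pO,\qquad \vr=\vr_B\ \text{ on }\Gi,\qquad \vc q\cdot\vc n=L(\vt-\vt_0)\ \text{ on }\pO .
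\end{equation}
The total mass is not among the data of this problem. It is determined by the flow and has to be estimated.

For a gas of given mass enclosed by fixed walls, the large data theory was developed in \cite{MP,NP,JNP}, following \cite{Li}; see the survey \cite{MPZ}. Novotn\'y and Pokorn\'y \cite{NP} read the basic estimates from the entropy inequality when the viscosities are linear in $\vt$. Kreml, Piasecki, Pokorn\'y and Sk\v r\'\i\v sovsk\'y \cite{KPPS} extended this to viscosities of order $(1+\vt)^\alpha$, $0\le\alpha\le1$. Their key observation is that the entropy production bounds a Sobolev norm of $\vu$ by the power $\frac{1-\alpha}2$ of a norm of $\vt$. The estimates are then closed by the Bogovskii operator, the total energy balance and interpolation with the given mass.

Less is known about \eqref{BC}. Strong steady solutions exist near special flows, see e.g. \cite{KK,PP}, and large solutions were studied in one dimension \cite{MZ,BMZ}. Feireisl and Novotn\'y \cite{FN18} constructed steady barotropic flows with large boundary data for the hard sphere pressure, which bounds the density a priori. For the steady NSF system with this pressure, Ciuperca, Feireisl, Jai and Petrov \cite{CFJP} treated planar domains with impermeable boundary. Recently Guo and Pokorn\'y \cite{GP} treated moving walls in three dimensions, again with $\un=0$, and used $\alpha<1$ to absorb the work of the viscous stress. The evolutionary problem with inflow and outflow has weak solutions \cite{CJN,FN21}, but the bounds in these constructions depend on the length of the time interval. We are not aware of any existence result for the steady NSF system with large inflow and outflow in a bounded multidimensional domain.

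The purpose of this paper is to prove such a result without a hard sphere pressure, and to determine how much cooling it requires. We start from the estimate of \cite{KPPS}. It remains available because the outgoing mass flux equals the known incoming one, so that Jensen's inequality bounds the exported entropy. It implies that a large solution has almost constant temperature $\Theta$ and almost constant pressure $P$. With no mass constraint, however, the Bogovskii operator gives no information on $P$.

The new step is to determine $P$ by a blow-up at typical boundary points. The limit is an isothermal compressible Stokes flow in a half-space. Its energy balance permits a jump of the density across a layer at the inlet, but not at the outlet. Hence $P/\Theta$ tends to the mean density of the outgoing gas, which is known from the data. The work of compression and the loss of heat are then both linear in $\Theta$ with explicit coefficients, and comparing them gives the critical value of $L$.

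Section \ref{s2} contains the assumptions, the definition of a solution and the results. Auxiliary tools are collected in Section \ref{s3}, and the a priori estimates are derived in Section \ref{s4}. Sections \ref{s5} and \ref{s6} prove existence and nonexistence, respectively.

The norms in $L^a(\Omega)$ and $W^{1,a}(\Omega)$ are $\|\cdot\|_a$ and $\|\cdot\|_{1,a}$. We write $a'=\frac a{a-1}$ and $z^\pm=\max\{\pm z,0\}$. The mean value of $f$ over $Q$ is $(f)_Q$, and $[f]_{a,Q}=(|f|^a)_Q^{1/a}$. The constant $C$ may change from line to line.

\section{Constitutive relations. Main results}\label{s2}

\subsection{Constitutive relations}

We set $\bD\vu=\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\bI$ and take
$$
\bS=\bS(\vt,\nabla\vu)=\mu(\vt)\bD\vu+\xi(\vt)\Div\vu\,\bI,\qquad \vc q=-\kappa(\vt)\nabla\vt .
$$
The coefficients $\mu,\xi\in C^1([0,\infty))$ and $\kappa\in C([0,\infty))$ satisfy, with $C_1,C_2>0$,
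\begin{equation}\label{coef}
\begin{gathered}
C_1(1+\vt)^\alpha\le\mu(\vt)\le C_2(1+\vt)^\alpha,\qquad 0\le\xi(\vt)\le C_2(1+\vt)^\alpha,\\
|\mu'(\vt)|+|\xi'(\vt)|\le C_2(1+\vt)^{\alpha-1},\qquad C_1(1+\vt)^m\le\kappa(\vt)\le C_2(1+\vt)^m .
\end{gathered}
\end{equation}
The pressure, the specific internal energy and the specific entropy are
\begin{equation}\label{eos}
p=\vr^\gamma+\vr\vt,\qquad e=\frac{\vr^{\gamma-1}}{\gamma-1}+c_v\vt,\qquad s=c_v\ln\vt-\ln\vr .
\end{equation}
The entropy production rate is
$$
\sigma=\frac{\bS:\nabla\vu}{\vt}+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt^2},\qquad\text{where}\quad \bS:\nabla\vu=\frac{\mu(\vt)}2|\bD\vu|^2+\xi(\vt)|\Div\vu|^2 .
$$
Throughout the paper we assume
\begin{equation}\label{par}
\begin{gathered}
0<\alpha<1,\qquad m>\frac23,\qquad 0<c_v<2m,\\
\gamma>\max\Big\{\frac{3m}{2m-1+\alpha},\ \frac{3m+1+\alpha}{3m-1+\alpha},\ 1+\frac1{3\alpha}\Big\}.
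\end{gathered}
\end{equation}
The first two bounds on $\gamma$ appear already for fixed walls in \cite[Theorem 1]{KPPS}. The second one implies $c_v<2m$ if $c_v=\frac1{\gamma-1}$. We use the exponents
$$
r=\frac{6m}{3m+1-\alpha},\qquad r^*=\frac{3r}{3-r}=\frac{6m}{m+1-\alpha},\qquad q_0=\frac{6m}{3m+1+\alpha}.
$$
It follows from \eqref{par} that
\begin{equation}\label{par2}
1<q_0<r<2,\qquad \frac1\gamma+\frac2{r^*}<1,\qquad \gamma'<\min\{3,3m\},\qquad \frac{3m(\gamma+1)}{3m+\alpha}>r' .
\end{equation}

\subsection{Weak solution}

The domain $\Omega$ is of class $C^2$; its boundary need not be connected. The data satisfy
\begin{equation}\label{data}
\begin{gathered}
\vu_B\in C^1(\overline\Omega),\qquad 0\le\vr_B\in C(\pO),\qquad \vc f\in L^\infty(\Omega),\\
L>0,\qquad \vt_0\in L^\infty(\pO),\qquad \operatorname{ess\,inf}\vt_0>0 .
\end{gathered}
\end{equation}
As in the evolutionary theory \cite{FN21}, the formulation contains the boundary value $\rb$ of the density, which is unknown on $\Go$. The renormalized continuity equation reads
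\begin{equation}\label{ren}
\int_\Omega\Big(b(\vr)\vu\cdot\nabla\psi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\psi\Big)\dx=\int_\pO b(\rb)\un\psi\dS
\end{equation}
for all $\psi\in C^1(\overline\Omega)$ and all $b\in C^1([0,\infty))$ with $b'$ constant for large arguments. The choice $b(z)=z$ gives the continuity equation itself and identifies $\rb\un$ with the normal trace of $\vr\vu$. The momentum equation is
\begin{equation}\label{mom}
\int_\Omega\Big((\vr\vu\otimes\vu-\bS):\nabla\vp+p\,\Div\vp+\vr\vc f\cdot\vp\Big)\dx=0\qquad\forall\vp\in C_c^1(\Omega).
\end{equation}
The entropy inequality requires, for all nonnegative $\psi\in C^1(\overline\Omega)$,
\begin{equation}\label{ent}
\int_\Omega\sigma\psi\dx\le\int_\Omega\big(\kappa(\vt)\nabla\ln\vt-\vr s\vu\big)\cdot\nabla\psi\dx+\int_\pO\Big(L\frac{\vt-\vt_0}{\vt}+\rb s(\rb,\vt)\un\Big)\psi\dS .
\end{equation}
It is complemented by the total energy inequality
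\begin{equation}\label{ene}
\begin{aligned}
&\int_\pO\big(L(\vt-\vt_0)+\rb e(\rb,\vt)\un\big)\dS\\
&\qquad\le\int_\Omega\Big(\bS:\nabla\vu_B-p\,\Div\vu_B+\big(\vr\vc f-(\vr\vu\cdot\nabla)\vu_B\big)\cdot(\vu-\vu_B)\Big)\dx .
\end{aligned}
\end{equation}

\begin{df}\label{d1}
A triple $(\vr,\vu,\vt)$ is a renormalized variational entropy solution (briefly, a solution) of \eqref{NSF}--\eqref{BC} if
$$
0\le\vr\in L^\gamma(\Omega),\quad \vu-\vu_B\in W_0^{1,r}(\Omega),\quad \vt>0,\quad \vt^{\frac m2},\ln\vt\in W^{1,2}(\Omega),\quad \vt^{-1}\in L^1(\pO),
$$
and \eqref{ren}--\eqref{ene} hold with some $0\le\rb\in L^\gamma(\pO;|\un|\dS)$ such that $\rb=\vr_B$ on $\Gi$.
\end{df}

\begin{rmk}
A smooth solution in this sense with positive $\vr$ and $\vt$ is a classical one. Indeed, \eqref{ent} says that $\sigma_1=\Div(\vr s\vu+\vc q/\vt)-\sigma\ge0$ in $\Omega$ and $\sigma_2=L(\vt-\vt_0)-\vc q\cdot\vc n\ge0$ on $\pO$. By the first two equations in \eqref{NSF}, the left-hand side of \eqref{ene} exceeds the right-hand side by $\int_\Omega\vt\sigma_1\dx+\int_\pO\sigma_2\dS$. Hence $\sigma_1=\sigma_2=0$.
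\end{rmk}

\subsection{Main results}

We introduce the volume fluxes and the mass flux
$$
\Vi=\int_\Gi|\un|\dS,\qquad \Vo=\int_\Go\un\dS,\qquad J=\int_\Gi\vr_B|\un|\dS .
$$
If $J>0$, the balance of mass makes $\Vo>0$ necessary for existence. For $\Vo>0$ we define
\begin{equation}\label{Lstar}
L_*=\frac{J}{|\pO|}\Big(\frac{\Vi}{\Vo}-1\Big).
\end{equation}

\begin{thm}\label{t1}
Let $\Omega\subset\R^3$ be a bounded $C^2$ domain. Assume \eqref{coef}--\eqref{par}, \eqref{data} and $\Vo>0$. If $L>L_*$, then problem \eqref{NSF}--\eqref{BC} has a solution in the sense of Definition \ref{d1}.
\end{thm}

\begin{thm}\label{t2}
Under the same assumptions, let instead $0<L<L_*$. Then there is a number $\underline\vt$, depending only on $\Omega$, the constitutive relations, $\vu_B$, $\vr_B$, $\vc f$ and $L$, such that problem \eqref{NSF}--\eqref{BC} has no solution in the sense of Definition \ref{d1} if $\vt_0\ge\underline\vt$ a.e. on $\pO$.
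\end{thm}

Thus $L_*$ in Theorem \ref{t1} cannot be lowered for any domain and any boundary data with $L_*>0$. We make no claim for $L=L_*$, or for $L<L_*$ and moderate $\vt_0$. Let us look at some particular situations.

\medskip
{\bf Case $\Vi\le\Vo$}: Here $L_*\le0$ and there is no restriction on the size of the data. An example is a body in a wind tunnel, with $\vu_B$ equal to any nonzero constant vector on the outer boundary and to zero on the body. No condition is imposed on the fluxes through the individual components of $\pO$.

\medskip
{\bf Case $\gamma=\frac53$, $c_v=\frac32$}: For the monatomic gas, \eqref{par} reduces to
$$
\frac12<\alpha<1,\qquad m>\max\Big\{5(1-\alpha),\frac{4-\alpha}3\Big\}.
$$
More generally, any $\gamma>\frac32$ is admitted if $\frac23\le\alpha<1$ and $m$ is large enough.

\medskip
{\bf Cases $\alpha=1$ and $\alpha=0$}: Theorem \ref{t1} is false for the linear viscosities of \cite{NP}, see Remark \ref{r2}. The sublinear growth studied in \cite{KPPS} is therefore essential. Constant viscosities are not covered by our proof.

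\section{Preliminaries}\label{s3}

We use two standard facts from the $L^a$ theory of elliptic problems in bounded $C^2$ domains, see e.g. \cite{DM,SS}. Note that $\Div\bD=\Delta+\frac13\nabla\Div$ is a Lam\'e operator.

\begin{lem}[Elliptic estimates]\label{l_ell}
{\rm(i)} Let $1<a<\infty$ and $\bF\in L^a(\Omega)$. There is a unique $\vc v\in W_0^{1,a}(\Omega)$ with $\Div\bD\vc v=\Div\bF$, and $\|\vc v\|_{1,a}\le C\|\bF\|_a$.

{\rm(ii)} Let $2\le a<\infty$ and $w\in W^{1,2}(\Omega)$. If $|\int_\Omega\nabla w\cdot\nabla\psi\dx|\le M\|\psi\|_{1,a'}$ for all $\psi\in C^1(\overline\Omega)$, then $\|\nabla w\|_a\le CM$.
\end{lem}

For $x\in\pO$ let $\Omega_t(x)=\Omega\cap B_t(x)$. We fix $t_0\in(0,1)$ so small that, for $t\le t_0$, the set $\Omega_t(x)$ is star-shaped with respect to a ball of radius $t/8$ and $B_t(x)\setminus\Omega$ contains a ball of the same radius.

\begin{lem}[Bogovskii estimate]\label{l_bog}
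Let $Q=\Omega$ or $Q=\Omega_t(x)$ with $t\le t_0$, and let $1<q\le2$. Assume that $\pi\in L^1(Q)$ and $\nabla\pi=\Div(\bF_1+\bF_2)+\vc g$ in $Q$. Then $\pi-(\pi)_Q=\pi_1+\pi_2$, where
$$
[\pi_1]_{2,Q}\le C[\bF_1]_{2,Q},\qquad [\pi_2]_{q,Q}\le C\big([\bF_2]_{q,Q}+[\vc g]_{q,Q}\big),
$$
and $C$ does not depend on $x$ and $t$.
\end{lem}

Indeed, the Bogovskii operator $\mathcal B$ is a linear right inverse of the divergence on functions with zero mean. It preserves $C_c^\infty(Q)$ and satisfies $\|\nabla\mathcal B\phi\|_{L^a(Q)}\le C(a)\|\phi\|_{L^a(Q)}$ for all $1<a<\infty$, uniformly for these sets $Q$; see \cite[Section III.3]{Ga}. The lemma follows by testing the equation with $\mathcal B\phi$ and by duality.

The next lemma is a version, with an error term, of the renormalization theorem of DiPerna and Lions \cite{DL} and of the trace theorem of Boyer \cite{Bo}. We include the proof, which follows their method.

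\begin{lem}[Renormalization up to the boundary]\label{l_ren}
Let $Q$ be $\Omega$ or a half-space, and let $\vu\in W^{1,1}_{\rm loc}(\overline Q)$ have normal trace $\un\in C^1(\partial Q)$. Let $Z\in L^\infty(Q)$, $Z^\partial\in L^\infty(\partial Q)$, $G\in L^1_{\rm loc}(\overline Q)$ and $\delta\ge0$ satisfy
$$
\Big|\int_Q(Z\vu\cdot\nabla\psi+G\psi)\dx-\int_{\partial Q}Z^\partial\un\psi\dS\Big|\le\delta\sup|\psi|\qquad\forall\psi\in C_c^1(\R^3).
$$
Then, for the same $\psi$ and every $b\in C^1(\R)$ with bounded derivative,
\begin{multline*}
\Big|\int_Q\Big(b(Z)\vu\cdot\nabla\psi+\big(b'(Z)G+(b(Z)-Zb'(Z))\Div\vu\big)\psi\Big)\dx-\int_{\partial Q}b(Z^\partial)\un\psi\dS\Big|\\
\le\delta\sup|b'|\sup|\psi| .
\end{multline*}
\end{lem}

\begin{proof}
The functional in the assumption equals $-\int\psi\,{\rm d}\mathfrak m$ for a measure $\mathfrak m$ on $\overline Q$ of total variation at most $\delta$. We bound the expression in the conclusion by $\sup|b'|\int|\psi|\,{\rm d}|\mathfrak m|$. By a partition of unity we may take $\psi$ supported in a small ball $O$.

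Choose a mollifying kernel $\omega\ge0$ such that $x+\ep\operatorname{supp}\omega\subset Q$ for $x\in\overline Q\cap O$ and small $\ep$. Set $Z_\ep(x)=\int Z(x+\ep y)\omega(y)\dy$, and let $\mathfrak m_\ep$ be the same mollification of $\mathfrak m|_Q$. By the commutator lemma \cite[Lemma II.1]{DL}, applied to extensions of $Z$ and $\vu$, we have $\Div(Z_\ep\vu)=G^\ep+\mathfrak m_\ep$ in $Q\cap O$ with $G^\ep\to G$ in $L^1(Q\cap O)$. Hence
\begin{equation}\label{chain}
\begin{aligned}
\int_{\partial Q}b(Z_\ep)\un\psi\dS={}&\int_Qb(Z_\ep)\vu\cdot\nabla\psi\dx\\
&+\int_Q\Big(b'(Z_\ep)(G^\ep+\mathfrak m_\ep)+\big(b(Z_\ep)-Z_\ep b'(Z_\ep)\big)\Div\vu\Big)\psi\dx .
\end{aligned}
\end{equation}
The same computation for $(Z_\ep-Z_{\ep'})^2$ gives
$$
\limsup_{\ep,\ep'\to0}\Big|\int_{\partial Q}(Z_\ep-Z_{\ep'})^2\un\psi\dS\Big|\le C\int_Q|\psi|\,{\rm d}|\mathfrak m| .
$$
Since $Q$ is open, the right-hand side can be made arbitrarily small without changing $\psi$ on $\partial Q$. Taking $\psi=\chi\un$ on $\partial Q$ with a cut-off $\chi\ge0$, we see that $Z_\ep$ converges in measure on $O\cap\{\un\ne0\}$ to some $Z^0$. The limit of \eqref{chain} with $b(z)=z$ shows that $\mathfrak m=(Z^\partial-Z^0)\un\dS$ on $\partial Q\cap O$. Now let $\ep\to0$ for general $b$. The term with $\mathfrak m_\ep$ contributes at most $\sup|b'|\int_Q|\psi|\,{\rm d}|\mathfrak m|$, and replacing $Z^0$ by $Z^\partial$ costs at most $\sup|b'|\int_{\partial Q}|\psi|\,{\rm d}|\mathfrak m|$.
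\end{proof}

We use the cut-off functions $T_k(z)=kT(z/k)$, $k\in\mathbb N$, where $T$ is smooth and concave, $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. They increase to $z$ as $k\to\infty$, and
\begin{equation}\label{Tk}
0\le T_k(z)-zT_k'(z)\le\min\{z,2k\}1_{\{z>k\}},\qquad |T_k''(z)|\le Ck^{1-\gamma}z^{\gamma-2}.
\end{equation}

\section{A priori estimates}\label{s4}

Let $(\vr,\vu,\vt)$ be a solution. The energy inequality is not used in this section. The constants depend on $\Omega$, the constitutive relations, $L$, upper bounds for $\|\vu_B\|_{C^1}$, $\vr_B$ and $|\vc f|$, and a positive \emph{lower} bound for $\vt_0$. We put
$$
Y=(1+\vt)^{\frac m2},\qquad \Theta=(Y)_\Omega^{2/m}\ge1,\qquad P=(p)_\Omega,\qquad N=\Theta+P,\qquad \Sigma=\int_\Omega\sigma\dx .
$$

\subsection{Entropy estimates}\label{s41}

Since $|\nabla Y|^2\le C\sigma$, the Poincar\'e, Sobolev and trace inequalities give
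\begin{equation}\label{Y}
\|Y-\Theta^{\frac m2}\|_6+\|Y-\Theta^{\frac m2}\|_{L^4(\pO)}\le C\Sigma^{\frac12}.
\end{equation}

\begin{lem}\label{l_ent}
We have
$$
\Sigma+\int_\pO\frac{\vt_0}{\vt}\dS+\int_\Go\rb(\ln\rb)^+\un\dS\le C,
$$
where $C$ depends on $\vu_B$ only through $\max|\un|$.
\end{lem}

\begin{proof}
The continuity equation gives $\int_\Go\rb\un\dS=J$. We may therefore subtract the constant $c_v\ln\Theta$ from the entropy in \eqref{ent} with $\psi=1$. This yields
\begin{equation}\label{ent1}
\Sigma+L\int_\pO\frac{\vt_0}{\vt}\dS\le L|\pO|+I_{\rm in}+I_{\rm out},
\end{equation}
where
$$
I_{\rm in}=\int_\Gi\vr_B\Big(\ln\vr_B+c_v\ln\frac\Theta\vt\Big)|\un|\dS,\qquad I_{\rm out}=\int_\Go\rb\ln\frac{(\vt/\Theta)^{c_v}}{\rb}\,\un\dS .
$$
Both integrals are finite, so $\Sigma<\infty$. As $Y\ge1$,
\begin{equation}\label{logs}
\ln\frac\Theta\vt\le\ln\Big(1+\frac1\vt\Big)+\frac2m\Big(\ln\frac{\Theta^{m/2}}{Y}\Big)^+,\qquad \Big(\ln\frac{\Theta^{m/2}}{Y}\Big)^+\le|Y-\Theta^{\frac m2}| .
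\end{equation}
Thus $I_{\rm in}\le C+C\Sigma^{1/2}+\frac L2\int_\pO\vt_0/\vt\dS$.

If $J=0$, then $\rb=0$ on $\Go$ and we are done. Otherwise Jensen's inequality for the probability measure $J^{-1}\rb\un\dS$ on $\Go$ gives, for $a>0$,
\begin{equation}\label{jensen}
\int_\Go\rb\ln\frac{(\vt/\Theta)^{a}}{\rb}\,\un\dS\le J\ln\Big(\frac1J\int_\Go\Big(\frac\vt\Theta\Big)^a\un\dS\Big).
\end{equation}
By \eqref{Y}, $\int_\pO(\vt/\Theta)^{2m}\dS\le C(1+\Sigma)^2$. Using \eqref{jensen} with $a=2m$ and $-J\ln J\le1$, we get
$$
I_{\rm out}\le C+C\ln(1+\Sigma)-\Big(1-\frac{c_v}{2m}\Big)\int_\Go\rb\ln\rb\,\un\dS .
$$
Since $c_v<2m$ and $z\ln z\ge-1$, the lemma follows.
\end{proof}

\begin{rmk}\label{r2}
This proof also works for $\alpha=1$, and then it gives $\|\bD\vu\|_2\le C$. Let $\vc b\in C^1(\overline\Omega)$ be tangential on $\pO$, with a trace which is not that of a field in the finite-dimensional kernel of $\bD$. Suppose there are solutions $\vu_\Lambda$ for the boundary velocities $\vu_B+\Lambda\vc b$ with $\Lambda\to\infty$. By Lemma \ref{l_ell}, $\vu_\Lambda/\Lambda$ is bounded in $W^{1,2}(\Omega)$. Any weak limit lies in the kernel of $\bD$ and has trace $\vc b$, a contradiction. As $L_*$ does not depend on $\Lambda$, Theorem \ref{t1} fails for $\alpha=1$.
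\end{rmk}

By Lemma \ref{l_ent} and \eqref{Y},
\begin{equation}\label{bdry}
\vt/\Theta\to1\quad\text{in }L^{2m}(\pO)\qquad\text{along any sequence of solutions with }\Theta\to\infty .
\end{equation}
Moreover, the function $g=1+|Y-\Theta^{m/2}|^{2/m}$ satisfies
\begin{equation}\label{g}
\|g\|_{3m}\le C,\qquad 1+\vt\le C(\Theta+g),\qquad \Theta\le C(\vt+g).
\end{equation}
We now apply the estimate of \cite{KPPS}, keeping the contributions of $\Theta$ and $g$ apart. We have $|\bD\vu|^2\le C(1+\vt)^{1-\alpha}\sigma$ and $|\bS|^2\le C(1+\vt)^{1+\alpha}\sigma$. By H\"older's inequality, $g^{(1-\alpha)/2}\sigma^{1/2}$ is bounded in $L^r(\Omega)$ and $g^{(1+\alpha)/2}\sigma^{1/2}$ in $L^{q_0}(\Omega)$. Splitting $\bS$ and $\bD(\vu-\vu_B)$ accordingly and using Lemma \ref{l_ell}(i), we obtain
\begin{equation}\label{split}
\begin{gathered}
\vu=\vu_B+\Theta^{\frac{1-\alpha}2}\vc v+\vc w,\qquad \bS=\Theta^{\frac{1+\alpha}2}\bS_1+\bS_2,\\
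\|\vc v\|_{1,2}+\|\vc w\|_{1,r}+\|\bS_1\|_2+\|\bS_2\|_{q_0}\le C .
\end{gathered}
\end{equation}
The fields $\vc v$ and $\vc w$ have zero trace, and we extend them by zero.

\subsection{Estimates of the pressure by the Bogovskii operator}\label{s42}

By \eqref{par} and \eqref{par2} we can fix $\lambda$ with $\frac{\gamma'}3<\lambda<\min\{1,\alpha\gamma\}$. The number $\zeta=1-\lambda+\frac\lambda\gamma$ then satisfies
$$
\frac1\gamma+\frac{1-\lambda}{3m}<\zeta<\frac23,\qquad \zeta+\lambda-\alpha<1 .
$$
Also $\alpha>\frac1{3(\gamma-1)}>2-\gamma$. Hence we may fix $\eta>0$ and $q>1$ such that
\begin{equation}\label{q}
\begin{aligned}
1-\eta&=\max\Big\{\zeta+(\lambda-\alpha)^+,\ \frac{2-\alpha}\gamma,\ \frac{1+\alpha}2,\ 1-\alpha\Big\},\\
\frac1q&>\max\Big\{\frac34,\ \frac1{q_0},\ \zeta+\frac13,\ \frac1\gamma+\frac2{r^*},\ \frac12+\frac1{2\gamma}+\frac1{r^*}\Big\}.
\end{aligned}
\end{equation}
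Both parts of the pressure are used to estimate the convective term. Since $\vr\vt^{1-\lambda}\le p^\zeta$, \eqref{g} gives $\vr\Theta^{1-\lambda}\le C(p^\zeta+p^{1/\gamma}g^{1-\lambda})$. By \eqref{split} and H\"older's inequality, on every open $Q\subset\Omega$,
\begin{equation}\label{conv}
\begin{aligned}
{}[\vr(1+|\vu|^2)]_{q,Q}\le{}&C\Theta^{\lambda-\alpha}\Big([p]_{1,Q}^\zeta+[p]_{1,Q}^{1/\gamma}[g]_{3m,Q}^{1-\lambda}\Big)[\vc v]_{6,Q}^2\\
&+C[p]_{1,Q}^{1/\gamma}\big(1+[\vc w]_{r^*,Q}^2\big).
\end{aligned}
\end{equation}
Taking $Q=\Omega$ and applying Lemma \ref{l_bog} to \eqref{mom}, we find
\begin{equation}\label{glob}
\|\vr(1+|\vu|^2)\|_q+\|\bS\|_q+\|p-P\|_q\le CN^{1-\eta}.
\end{equation}

Next we show that, near most boundary points, the pressure remains close to $P$ down to a small scale. The function
$$
F=|\bS_1|^2+|\bS_2|^{q_0}+|\nabla\vc v|^2+|\nabla\vc w|^r+g^{3m}+p/N
$$
satisfies $\|F\|_1\le C$. Given $A\ge1$, we call $x\in\pO$ \emph{good} if
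\begin{equation}\label{good}
\int_{\Omega_t(x)}F\dy\le At^2\quad\text{for all }t\le t_0,\qquad \int_0^{t_0}t^{-5}\int_{\Omega_t(x)}|\vc v|^2\dy\,{\rm d}t\le A .
\end{equation}

\begin{lem}\label{l_loc}
The points which are not good form a set of surface measure at most $C/A$. Let
$$
h=N^{\alpha-1},\qquad \tau=\Theta/N .
$$
If $x$ is good, $h\le t\le t_0$ and $Q=\Omega_t(x)$, then
\begin{gather}
[\vr(1+|\vu|^2)]_{q,Q}+[\bS_2]_{q,Q}+[g]_{3m,Q}\le C(A)N^{1-\eta},\label{loc1}\\
\Theta^{\frac{1+\alpha}2}[\bS_1]_{2,Q}\le C(A)N\tau^{\frac{1+\alpha}2}(h/t)^{\frac12},\label{loc2}\\
[p-P]_{q,Q}\le C(A)N\Big(\tau^{\frac{1+\alpha}2}(h/t)^{\frac12}+N^{-\eta}(1+\ln N)\Big).\label{loc3}
\end{gather}
\end{lem}

\begin{proof}
By the Vitali covering lemma, the first condition in \eqref{good} fails on a set of measure at most $C\|F\|_1/A$. The integral over $x\in\pO$ of the second quantity in \eqref{good} is at most $C\int_\Omega|\vc v|^2\operatorname{dist}(y,\pO)^{-2}\dy$, which is bounded by Hardy's inequality. This proves the first assertion.

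Let $x$ be good. The fields $\vc v,\vc w$ vanish on a fixed portion of $B_t(x)$, so the Sobolev--Poincar\'e inequality and \eqref{good} give
$$
[\vc v]_{6,Q}^2\le Ct,\qquad [\vc w]_{r^*,Q}\le Ct^{1-\frac1r},\qquad [p]_{1,Q}\le CN/t,\qquad [g]_{3m,Q}\le Ct^{-\frac1{3m}},
$$
with $C=C(A)$. The right-hand side of \eqref{conv} is therefore at most $CN^{1-\eta}t^{1-\zeta}+C(N/h)^{1/\gamma}\le CN^{1-\eta}$. Further, $[\bS_2]_{q,Q}+[g]_{3m,Q}\le C/t\le CN^{1-\alpha}$ and $[\bS_1]_{2,Q}\le Ct^{-1/2}$. This proves \eqref{loc1} and \eqref{loc2}.

By Lemma \ref{l_bog}, the sum of the right-hand sides of \eqref{loc1} and \eqref{loc2} bounds $[p-(p)_Q]_{q,Q}$ up to a constant. Hence it also bounds the difference of the mean values of $p$ over $\Omega_t(x)$ and $\Omega_{t/2}(x)$. We sum over the radii $t,2t,4t,\dots\le t_0$, of which there are at most $C(1+\ln N)$. At the largest radius we use \eqref{glob}. This gives \eqref{loc3}.
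\end{proof}

\subsection{Boundary layers and the mean value of the pressure}\label{s43}

The following proposition replaces the constraint on the total mass.

\begin{prop}\label{p_level}
Let $\Vo>0$. Consider a sequence of solutions with the same $\vu_B$, $\vc f$ and $L$, with inflow densities $\vr_{B,n}\to\vr_B$ uniformly, and with outer temperatures $\vt_{0,n}$ bounded below by a positive constant. Let $J$ and $L_*$ be computed from $\vr_B$. If $N_n\to\infty$, then
\begin{equation}\label{level}
\Theta_n\to\infty\qquad\text{and}\qquad \frac{P_n}{\Theta_n}\to\frac J{\Vo}.
\end{equation}
If moreover $J>0$, then
\begin{equation}\label{prod}
\liminf_{n\to\infty}\Sigma_n\ge L_*|\pO|+\int_\Gi\vr_B\ln\frac{\vr_B\Vo}{J}\,|\un|\dS .
\end{equation}
\end{prop}

\begin{proof}
We mostly omit the index $n$. It is enough to treat a subsequence with $\tau\to\tau_*\in[0,1]$. Then $h\to0$ and $P/\Theta\to\vr_*:=(1-\tau_*)/\tau_*\in[0,\infty]$. If $0<\vr_*<\infty$, we put
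$$
E(z)=z\ln\frac z{\vr_*}-z+\vr_*\ge0 .
$$
Fix a radial, radially nonincreasing $\phi\in C_c^1(B_1)$ whose integral over a plane through the origin is $1$. For $K\ge3$ and $x\in\pO$ let
$$
\Phi(y)=\frac1{\ln K}\int_1^KR^{-2}\phi\Big(\frac yR\Big)\frac{{\rm d}R}R,\qquad \Phi_x(y)=h^{-2}\Phi\Big(\frac{y-x}h\Big).
$$
We claim that there is $\omega=\omega(A,K)$, with $\omega\to0$ as $K\to\infty$ for fixed $A$, such that the following holds for every $x$, along those indices $n$ for which $x$ is good:
\begin{align}
\liminf\int_\pO\rb\un^+\Phi_x\dS&\ge\vr_*\un(x)-\omega&&\text{if }x\in\Go,\label{c1}\\
\limsup\int_\pO T_k(\rb)\un^+\Phi_x\dS&\le\vr_*\un(x)+\omega&&\text{if }x\in\Go,\ k\in\mathbb N,\label{c2}\\
\liminf\int_\Omega\sigma\Phi_x\dy&\ge E(\vr_B(x))|\un(x)|-\omega&&\text{if }x\in\Gi,\ 0<\vr_*<\infty.\label{c3}
\end{align}
To prove this we fix $x$ with $\un(x)\ne0$ and any subsequence along which $x$ is good. We are free to pass to further subsequences. The constants may depend on $A$ and $\tau_*$, but not on $x$, $K$ or the subsequence.

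\medskip
\emph{Step 1: rescaling.} Write $\tilde f(y)=f(x+hy)$. The domains $h^{-1}(\Omega-x)$ converge locally in $C^1$ to the half-space $H=\{y\cdot\vc n(x)<0\}$. Let $H_R=H\cap B_R$, $\vc U=\vu_B(x)$ and $\vc V_n=\Theta^{(1-\alpha)/2}\tilde{\vc v}$. As $\Theta^{1-\alpha}=\tau^{1-\alpha}/h$, \eqref{good} gives for $R\le t_0/h$
$$
\int_{B_R}|\nabla\vc V_n|^2\dy\le\tau^{1-\alpha}AR^2,\qquad \int_{B_R}|\nabla\tilde{\vc w}|^r\dy\le h^{r-1}AR^2 .
$$
Thus $\tilde{\vc w}\to0$ in $W^{1,r}_{\rm loc}(\R^3)$ and $\vc V_n\rightharpoonup\vc V$ in $W^{1,2}_{\rm loc}(\R^3)$, where $\vc V=0$ outside $H$. The limit of $\tilde\vu$ is $\vc U+\vc V$. Using also the second condition in \eqref{good}, we have
\begin{equation}\label{V}
[\nabla\vc V]_{2,H_R}\le CR^{-\frac12},\qquad [\vc V]_{6,H_R}\le CR^{\frac12},\qquad \int_0^\infty R^{-1}[\vc V]_{2,H_R}^2\frac{{\rm d}R}R\le C .
\end{equation}
Let $Z_k$, $G_k$ and $Z_k^\partial$ be the local weak limits of $T_k(\tilde\vr)$, $(T_k(\tilde\vr)-\tilde\vr T_k'(\tilde\vr))\Div\tilde\vu$ and $T_k(\tilde\vr_\partial)$. For the last one we view the rescaled boundary as a graph over $\partial H$. Equation \eqref{ren} is invariant under the rescaling, so
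\begin{equation}\label{Zk}
\int_H\big(Z_k(\vc U+\vc V)\cdot\nabla\psi+G_k\psi\big)\dy=\un(x)\int_{\partial H}Z_k^\partial\psi\dS\qquad\forall\psi\in C_c^1(\R^3).
\end{equation}
The functions $Z_k^\partial$ increase to some $\pi_\partial$ with values in $[0,\infty]$. If $x\in\Gi$, then $\pi_\partial=\vr_B(x)$. If $x\in\Go$, then for each $k$
\begin{equation}\label{sand}
\lim\int_\pO T_k(\rb)\un^+\Phi_x\dS\le\un(x)\int_{\partial H}\pi_\partial\Phi\dS\le\liminf\int_\pO\rb\un^+\Phi_x\dS .
\end{equation}

Suppose that $\tau_*=0$. Then $\nabla\vc V_n\to0$ strongly, so $\vc V=\vc 0$ and $G_k=0$. By \eqref{loc3}, \eqref{g} and \eqref{loc1}, we have $\tilde p/N\to1$ and $\tilde\vt/N\to0$ locally in measure. Hence $\tilde\vr\to\infty$ locally in measure and $Z_k=2k$. Now \eqref{Zk} gives $Z_k^\partial=2k$, so $\pi_\partial=\infty$, and the claim holds with $\vr_*=\infty$.

\medskip
\emph{Step 2: the limit problem for $\tau_*>0$.} In this case $\Theta\to\infty$. By \eqref{loc1} and the definition of $g$, $\tilde\vt/\Theta\to1$ locally in measure. Since $\Theta h=\tau^{1-\alpha}\Theta^\alpha$, assumption \eqref{coef} implies that, along a subsequence,
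\begin{equation}\label{mustar}
\frac{\mu(\tilde\vt)}{\Theta h}\to\mu_*,\qquad \frac{\xi(\tilde\vt)}{\Theta h}\to\xi_*\qquad\text{locally in measure},
\end{equation}
with constants $0<\mu_*\le C$ and $0\le\xi_*\le C$. By Lemma \ref{l_loc}, $\tilde\bS/\Theta$ and $\tilde p/\Theta$ are locally bounded in $L^q$, while $\tilde\vr(1+|\tilde\vu|^2)/\Theta\to0$ locally in $L^q$. Egorov's theorem identifies the weak limit of $\tilde\bS/\Theta$ as $\bS_*=\mu_*\bD\vc V+\xi_*\Div\vc V\,\bI$. If $\pi$ denotes the weak limit of $\tilde p/\Theta$, then
\begin{equation}\label{stokes}
\nabla\pi=\Div\bS_*\qquad\text{in }H .
\end{equation}

We have $\tilde p/\Theta=\tilde\vr\tilde\vt/\Theta+\tilde\vr^\gamma/\Theta$. Hence $\tilde\vr$ is locally bounded in measure, and $\tilde\vr-\tilde p/\Theta\to0$ locally in measure. The sequences $\tilde\vr$ and $\tilde p/\Theta$ therefore generate the same Young measure $\nu_y$, with barycentre $\pi(y)$, and $Z_k=\langle\nu_y,T_k\rangle$ increases to $\pi$. For $R\ge1$ we apply Lemma \ref{l_bog} on $\Omega_{Rh}(x)$ with $\bF_1=\Theta^{(1+\alpha)/2}\bS_1$, and we use \eqref{loc3} for the mean value. This writes $\tilde p/\Theta-\vr_*$ as a function with $[\,\cdot\,]_2\le CR^{-1/2}$ plus a function tending to zero in $L^q$. Consequently
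\begin{equation}\label{pi}
\int_{H_R}\langle\nu_y,|z-\vr_*|^2\rangle\dy\le CR^2,\qquad [\pi-\vr_*]_{2,H_R}\le CR^{-\frac12}\qquad(R\ge1).
\end{equation}
By \eqref{Tk} and \eqref{pi},
$$
\|G_k\|_{L^1(H_R)}\le CR\Big(\int_{H_R}\langle\nu_y,z^21_{\{z>k\}}\rangle\dy\Big)^{\frac12}\to0\qquad\text{as }k\to\infty .
$$
We apply Lemma \ref{l_ren} with $\delta=0$ to \eqref{Zk} and let $k\to\infty$. The choice $b(z)=z$ shows that $\pi_\partial$ is locally integrable. For every $b\in C^1$ with bounded derivative we obtain
\begin{equation}\label{renH}
\int_H\Big(b(\pi)(\vc U+\vc V)\cdot\nabla\psi+\big(b(\pi)-\pi b'(\pi)\big)\Div\vc V\,\psi\Big)\dy=\un(x)\int_{\partial H}b(\pi_\partial)\psi\dS .
\end{equation}

\medskip
\emph{Step 3: energy balance of the layer.} Put $\epsilon(R)=R^{-1/3}+R^{-1/2}[\vc V]_{2,H_R}$. By \eqref{V} and the Cauchy--Schwarz inequality,
\begin{equation}\label{avg}
\frac1{\ln K}\int_1^K\epsilon(R)\frac{{\rm d}R}R\le\frac C{\sqrt{\ln K}}.
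\end{equation}
If $\vr_*=0$, take $b(z)=z$ and $\psi=\phi(\cdot/R)$ in \eqref{renH}. By \eqref{pi} the left-hand side is at most $CR^2\epsilon(R)$ in absolute value. Averaging over $R$ and using \eqref{sand} gives the claim.

Let $\vr_*>0$. We use \eqref{renH} with the $C^1$ functions $b_j$ which equal $E$ on $[1/j,j]$ and are affine on either side of this interval. For large $j$ they are nonnegative, increase to $E$, and satisfy $|b_j-zb_j'|\le z+\vr_*$. Hence \eqref{renH} holds with $b=E$, for which $E-zE'=\vr_*-z$. By \eqref{V} and \eqref{pi} we may also test \eqref{stokes} with $\psi\vc V$. Together this gives
\begin{equation}\label{layer}
\begin{aligned}
&\int_H\psi\,\bS_*:\nabla\vc V\dy+\un(x)\int_{\partial H}E(\pi_\partial)\psi\dS\\
&\qquad=\int_H\Big(E(\pi)(\vc U+\vc V)+(\pi-\vr_*)\vc V-\bS_*\vc V\Big)\cdot\nabla\psi\dy .
\end{aligned}
\end{equation}
Note that $E(z)\le C|z-\vr_*|^{5/3}$. For $\psi=\phi(\cdot/R)$, $R\ge1$, the right-hand side is therefore bounded in absolute value by
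$$
CR^2\Big([\pi-\vr_*]_{2,H_R}^{5/3}\big(1+[\vc V]_{6,H_R}\big)+R^{-\frac12}[\vc V]_{2,H_R}\Big)\le CR^2\epsilon(R).
$$
By \eqref{avg}, for $\psi=\Phi$ it is at most $C/\sqrt{\ln K}$ in absolute value.

If $x\in\Go$, both terms on the left of \eqref{layer} are nonnegative. Since $|z-\vr_*|\le\delta+C(\delta)E(z)$ for every $\delta>0$ and $\int_{\partial H}\Phi\dS=1$,
$$
\un(x)\Big|\int_{\partial H}\pi_\partial\Phi\dS-\vr_*\Big|\le\inf_{\delta>0}\Big(C\delta+\frac{C(\delta)}{\sqrt{\ln K}}\Big).
$$
With \eqref{sand} this proves \eqref{c1} and \eqref{c2}. If $x\in\Gi$, then \eqref{mustar}, Egorov's theorem and weak lower semicontinuity give
$$
\liminf\int_\Omega\sigma\Phi_x\dy\ge\int_H\Phi\,\bS_*:\nabla\vc V\dy\ge E(\vr_B(x))|\un(x)|-\frac C{\sqrt{\ln K}},
$$
which is \eqref{c3}. The claim is proved.

\medskip
\emph{Step 4: integration over the boundary.} Fix $K$. As $h\to0$, the integral $\int_\pO\Phi_x(y)\dS(x)$ tends to $1$ uniformly for $y\in\pO$, and it is at most $1+o(1)$ uniformly for $y\in\Omega$.

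Let $0\le\vr'\le\vr_*$ be finite. For $x\in\Go$ let $f_n(x)$ be the integral in \eqref{c1} if $x$ is good for the $n$-th solution, and $f_n(x)=\vr'\un(x)$ otherwise. Then $\liminf f_n\ge\vr'\un-\omega$ everywhere on $\Go$. Fatou's lemma, Fubini's theorem and Lemma \ref{l_loc} yield
$$
\vr'\Vo-\omega|\pO|\le J+C\vr'/A,
$$
with $C$ independent of $A$ and $K$. We let $K\to\infty$ and then $A\to\infty$. Thus $\vr_*\le J/\Vo$. In particular $\tau_*>0$ and $\Theta\to\infty$.

The integral in \eqref{c2} is bounded by $Ck$, and it tends to zero for $x\notin\Go$. Replacing it by zero at points which are not good and using the reverse Fatou lemma, we find in the same way
$$
\limsup_{n\to\infty}\int_\Go T_k(\rb)\un\dS\le\vr_*\Vo .
$$
By Lemma \ref{l_ent}, $\int_\Go(\rb-T_k(\rb))\un\dS\le C/\ln k$. Hence $J\le\vr_*\Vo$, and \eqref{level} follows.

Finally, if $J>0$, the Fatou argument applied to \eqref{c3} gives
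$$
\liminf\Sigma\ge\int_\Gi E(\vr_B)|\un|\dS=\int_\Gi\vr_B\ln\frac{\vr_B}{\vr_*}|\un|\dS-J+\vr_*\Vi .
$$
For $\vr_*=J/\Vo$ this is \eqref{prod}.
\end{proof}

\section{Proof for $L>L_*$}\label{s5}

\subsection{Energy estimate}

We connect the data with trivial ones. For $\ell\in[0,2]$ let
$$
\vu_B^\ell=\min\{\ell,1\}\vu_B,\qquad \vr_B^\ell=(\ell-1)^+\vr_B .
$$
An \emph{$\ell$-solution} is a solution with these data and with the given $\vc f$, $L$, $\vt_0$. For $\ell\le1$ we require in addition that $\vr=0$ and $\rb=0$.

\begin{lem}\label{l_N}
If $L>L_*$, there is $N_*$ such that $N<N_*$ for all $\ell\in[0,2]$ and all $\ell$-solutions.
\end{lem}

\begin{proof}
Suppose $N_n\to\infty$ along a sequence of $\ell_n$-solutions. If $\ell_n\le1$ along a subsequence, then $N=\Theta$, and \eqref{ene} and \eqref{glob} give $\int_\pO\vt\dS\le C\Theta^{1-\eta}$. This contradicts \eqref{bdry}.

We may thus assume $\ell_n>1$ and $\ell_n-1\to c\in[0,1]$. By Proposition \ref{p_level}, $\Theta\to\infty$ and $P/\Theta\to cJ/\Vo$. In particular $N\le C\Theta$. We divide \eqref{ene} by $\Theta$. By \eqref{glob} and $\int_\Omega\Div\vu_B\dx=\Vo-\Vi$, the right-hand side tends to
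$$
\frac{cJ}{\Vo}(\Vi-\Vo)=cL_*|\pO| .
$$
On the left we use \eqref{bdry}. The heat transfer term tends to $L|\pO|$, and the internal energy flux through $\Gi$ tends to $-c_vcJ$. The flux through $\Go$ is at least
$$
c_v\int_\Go\rb\min\{\vt/\Theta,1\}\un\dS .
$$
This tends to $c_vcJ$, because $\rb$ is uniformly integrable with respect to $\un\dS$ by Lemma \ref{l_ent}. Hence $L\le cL_*$, contrary to $L>\max\{L_*,0\}$.
\end{proof}

\subsection{Approximation}

Lemma \ref{l_N} concerns exact solutions only. We therefore construct approximate solutions with $N\le N_*$ for which either $\ell=2$ or $N=N_*$, and exclude the second alternative after the limit passage.

Let $0<\ep<1$. We write $\vu=\vu_B^\ell+\vc z$, $\vc j=\vr\vu-\ep\nabla\vr$ and $\mathcal K(\vt)=\int_0^\vt\kappa(t^+)\,{\rm d}t$. For $\ell\le1$ we set $\vr=0$ and $\rb=0$. For $\ell\ge1$, $\rb$ stands for $\vr_B^\ell$ on $\Gi$ and for the trace of $\vr$ elsewhere. The approximate problem is
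\begin{gather}
\int_\Omega\vc j\cdot\nabla\psi\dx=\int_\pO\rb\un\psi\dS,\label{a1}\\
\int_\Omega\big(\ep|\nabla\vc z|^2\nabla\vc z+\bS(\vt^+,\nabla\vu)\big):\nabla\vp\dx=\int_\Omega\big(\vu\cdot(\vc j\cdot\nabla)\vp+p(\vr,\vt^+)\Div\vp+\vr\vc f\cdot\vp\big)\dx,\label{a2}\\
\begin{aligned}
&\int_\Omega\nabla\mathcal K(\vt)\cdot\nabla\psi\dx+\int_\pO L(\vt-\vt_0)\psi\dS\\
&\qquad=\int_\Omega\big(\bS(\vt^+,\nabla\vu):\nabla\vu-\vr\vt^+\Div\vu-c_v\vc j\cdot\nabla\vt^+\big)\psi\dx
\end{aligned}\label{a3}
\end{gather}
for all $\psi\in W^{1,2}(\Omega)$ and $\vp\in W_0^{1,4}(\Omega)$. The regularization \eqref{a1} is the steady form of the one used in \cite{CJN,FN21}.

\medskip
\emph{The density.} For $\ell\ge1$ and any $\vu\in C(\overline\Omega)$, \eqref{a1} is a linear Fredholm problem of index zero in $W^{1,2}(\Omega)$. We use the logarithmic estimate for noncoercive problems, cf.\ \cite{DV}. Let $\vr$ solve \eqref{a1} with a nonpositive inflow datum, and put $w_\delta=\ln(1+\vr^+/\delta)$. The test function $\vr^+/(\vr^++\delta)$ gives
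$$
\ep\delta\|\nabla w_\delta\|_2^2+\int_\Go\frac{(\vr^+)^2}{\vr^++\delta}\un\dS\le\delta\|\vu\|_2\|\nabla w_\delta\|_2 .
$$
Hence $\|\nabla w_\delta\|_2\le\|\vu\|_2/\ep$, and letting $\delta\to0$ shows that $\vr^+=0$ on $\Go$. Since $\Vo>0$, the Poincar\'e inequality bounds $\|w_\delta\|_2$ independently of $\delta$, so $\vr^+=0$.

It follows that \eqref{a1} has a unique solution, which is nonnegative and vanishes for $\ell=1$. By Lemma \ref{l_ell}(ii), first with $a=6$, it belongs to every $W^{1,a}(\Omega)$, $a<\infty$. In these spaces it depends continuously on $(\ell,\vu)\in[1,2]\times C(\overline\Omega)$.

\medskip
\emph{The fixed point map.} Let $X=W_0^{1,4}(\Omega;\R^3)\times W^{1,4}(\Omega)$, which is compactly embedded in $C(\overline\Omega)$. Given $(\hat{\vc z},\hat\vt)\in X$, we define $(\vc z,\vt)=\mathcal T_\ell(\hat{\vc z},\hat\vt)$ in three steps.
\begin{enumerate}
\item We compute $\vr$ and $\vc j$ from $\hat\vu=\vu_B^\ell+\hat{\vc z}$.
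\item We solve \eqref{a2} for $\vc z$, with $\hat\vt$ in place of $\vt$ and with $\hat\vu$ in place of $\vu$ on the right. The operator on the left is continuous, coercive and uniformly monotone on $W^{1,4}_0(\Omega)$.
\item We solve \eqref{a3} for $\vt$, with the new $\vu$ and with $\hat\vt$ in place of $\vt$ on the right.
\end{enumerate}
In the last step the source term lies in $L^2(\Omega)$. The function $\mathcal K^{-1}$ is an increasing Lipschitz $C^1$ bijection of $\R$. Thus $W=\mathcal K(\vt)$ is the minimizer of a coercive strictly convex functional on $W^{1,2}(\Omega)$, and $W\in W^{1,6}(\Omega)$ by Lemma \ref{l_ell}(ii).

Let $\ell$ converge and let $(\hat{\vc z},\hat\vt)$ converge weakly in $X$. Then $\vr$ converges in every $W^{1,a}(\Omega)$, and $\vc z$ converges strongly in $W^{1,4}(\Omega)$. The source terms in \eqref{a3} converge weakly in $L^2(\Omega)$. Hence $W$ is bounded in $W^{1,6}(\Omega)$ and converges in $W^{1,2}(\Omega)$, so that $W$ and $\vt$ converge in $W^{1,4}(\Omega)$. Therefore $\mathcal T:[0,2]\times X\to X$ is continuous and compact. The map $\mathcal T_0$ is constant and independent of $\ep$. We enlarge $N_*$ so that $N<N_*$ at its fixed point.

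\medskip
\emph{Entropy and energy of a fixed point.} Consider a fixed point of $\mathcal T_\ell$. Testing \eqref{a3} with $\vt^-$ shows that $\vt\ge0$. For $b\in C^2([0,\infty))$, the test function $b'(\vr)\psi$ in \eqref{a1} gives
\begin{equation}\label{aren}
\begin{aligned}
&\int_\Omega\Big(\big(b(\vr)\vu-\ep\nabla b(\vr)\big)\cdot\nabla\psi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\psi\Big)\dx-\int_\pO b(\rb)\un\psi\dS\\
&\qquad=\ep\int_\Omega b''(\vr)|\nabla\vr|^2\psi\dx+\int_\Gi\big(b(\vr_B^\ell)-b(\vr)-b'(\vr)(\vr_B^\ell-\vr)\big)|\un|\psi\dS .
\end{aligned}
\end{equation}
For convex $b$ and $\psi\ge0$, both terms on the right are nonnegative. Below we use $b(z)=z\ln z$ and $b(z)=z^\gamma/(\gamma-1)$. This is justified by taking $b(\cdot+\delta)$ and letting $\delta\to0$, first with $\psi=1$.

The test function $\psi/(\vt+\delta)$ in \eqref{a3} gives
$$
\begin{aligned}
&\int_\Omega\Big(\frac{\bS:\nabla\vu}{\vt+\delta}+\frac{\kappa|\nabla\vt|^2}{(\vt+\delta)^2}\Big)\psi\dx=\int_\pO L\frac{\vt-\vt_0}{\vt+\delta}\psi\dS\\
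&\qquad+\int_\Omega\Big((\kappa\nabla\psi+c_v\psi\vc j)\cdot\nabla\ln(\vt+\delta)+\frac{\vr\vt}{\vt+\delta}\Div\vu\,\psi\Big)\dx .
\end{aligned}
$$
For $\psi=1$ this bounds $\nabla\ln(\vt+\delta)$ in $L^2(\Omega)$ and $(\vt+\delta)^{-1}$ in $L^1(\pO)$, uniformly in $\delta$. Thus $\vt>0$ a.e., $\ln\vt\in W^{1,2}(\Omega)$, and we may let $\delta\to0$. We rewrite the term with $\vc j$ by testing \eqref{a1} with $\psi\ln\vt$, and the term $\vr\,\Div\vu$ by \eqref{aren} with $b(z)=z\ln z$. For $\psi\ge0$ the result is
\begin{equation}\label{aent}
\int_\Omega\big(\sigma+4\ep|\nabla\sqrt\vr|^2\big)\psi\dx\le\text{right-hand side of \eqref{ent}}+\ep\int_\Omega(s-1)\nabla\vr\cdot\nabla\psi\dx .
\end{equation}
Next we combine \eqref{a2} for $\vp=\vc z$, \eqref{a3} for $\psi=1$, and \eqref{aren} for $\psi=1$, $b(z)=z^\gamma/(\gamma-1)$. By \eqref{a1}, $\int_\Omega\vc j\cdot\nabla|\vc z|^2\dx=0$ and $\int_\Omega\vc j\cdot\nabla\vt\dx=\int_\pO\rb\vt\un\dS$. We get
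\begin{equation}\label{aene}
\begin{aligned}
&\int_\pO\big(L(\vt-\vt_0)+\rb e(\rb,\vt)\un\big)\dS+\ep\int_\Omega\big(|\nabla\vc z|^4+\gamma\vr^{\gamma-2}|\nabla\vr|^2\big)\dx+\int_\Gi D|\un|\dS\\
&\qquad\le\int_\Omega\Big(\bS:\nabla\vu_B^\ell-p\,\Div\vu_B^\ell+\big(\vr\vc f-(\vc j\cdot\nabla)\vu_B^\ell\big)\cdot\vc z\Big)\dx,
\end{aligned}
\end{equation}
where $D\ge(\frac12\vr^\gamma-C)^+$ is the last bracket in \eqref{aren}.

\medskip
\emph{Bounds for fixed points with $N\le N_*$.} Lemma \ref{l_ent}, \eqref{split} and \eqref{conv} rely only on the continuity equation and the entropy inequality with $\psi=1$. They remain valid here, and the proof of Lemma \ref{l_ent} also bounds the additional term on the left of \eqref{aent}. With $C$ independent of $\ep$ and $\ell$,
\begin{equation}\label{b1}
\begin{gathered}
\|\vr\|_\gamma+\|\vu\|_{1,r}+\|\vt^{\frac m2}\|_{1,2}+\|\ln\vt\|_{1,2}+\|\vt^{-1}\|_{L^1(\pO)}\le C,\\
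\Sigma+\|\bS\|_{q_0}+\|\vr|\vu|^2\|_q+\ep\|\nabla\sqrt\vr\|_2^2\le C .
\end{gathered}
\end{equation}
Since $\gamma>\frac32$, also $\|\vr s^2\|_1\le C$. Writing $\nabla\vr=2\sqrt\vr\,\nabla\sqrt\vr$ and using \eqref{q}, we find
\begin{equation}\label{b2}
\|\ep\nabla\vr\|_{\frac{2\gamma}{\gamma+1}}+\big\|\ep|\nabla\vr||\vu|\big\|_q+\|\ep(s-1)\nabla\vr\|_1\le C\sqrt\ep .
\end{equation}
Now \eqref{aene} yields
\begin{equation}\label{b3}
\ep\int_\Omega\big(|\nabla\vc z|^4+\vr^{\gamma-2}|\nabla\vr|^2\big)\dx+\int_\pO\vr^\gamma|\un|\dS\le C .
\end{equation}
From this and Lemma \ref{l_bog}, applied to \eqref{a2},
\begin{equation}\label{b4}
\big\|\ep|\nabla\vc z|^3\big\|_{\frac43}\le C\ep^{\frac14},\qquad \|p\|_q\le C .
\end{equation}

For fixed $\ep$ these fixed points are bounded in $X$. Indeed, \eqref{b3} bounds $\vc z$, so $\vu$ lies in a compact subset of $C(\overline\Omega)$ and $\vr$ is bounded in every $W^{1,a}(\Omega)$. For $W=\mathcal K(\vt)$, the quantity $1+W$ is comparable to $(1+\vt)^{m+1}$, and $W|\nabla\vt|\le C(1+\vt)|\nabla W|$. Testing \eqref{a3} with $W$ therefore gives
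$$
\|\nabla W\|_2^2\le C(\ep)\big(1+\|W\|_{1,2}\big)^{1+\frac1{m+1}}.
$$
As $m+1\le3m$, we have $\|W\|_1\le C$, so $W$ is bounded in $W^{1,2}(\Omega)$. The source term in \eqref{a3} is then bounded in $L^a(\Omega)$ for some $a>\frac32$. Lemma \ref{l_ell}(ii) bounds $W$ in $W^{1,a}(\Omega)$ for some $a>3$. The source term is now bounded in $L^2(\Omega)$, and $W$ in $W^{1,6}(\Omega)$. Thus $\|(\vc z,\vt)\|_X<C(\ep)$.

The quantity $N$, computed from $\vt^+$ and the solution of \eqref{a1}, is continuous on $[0,2]\times X$. Consider the bounded open set $\{N<N_*,\ \|(\vc z,\vt)\|_X<C(\ep)\}$. If no fixed point has $N=N_*$, then no fixed point lies on its boundary. The Leray--Schauder degree of $I-\mathcal T_\ell$ on its sections is then independent of $\ell$, and it equals $1$ for $\ell=0$. In either case we obtain $\ell_\ep\in[0,2]$ and a solution $(\vr_\ep,\vu_\ep,\vt_\ep)$ of \eqref{a1}--\eqref{a3} with
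\begin{equation}\label{alt}
N_\ep\le N_*,\qquad\text{and}\qquad \ell_\ep=2\ \text{ or }\ N_\ep=N_* .
\end{equation}

\subsection{Limit passage I}

Let $\ep\to0$. By \eqref{b1} and \eqref{b3}, along a subsequence $\ell_\ep\to\ell$ and
$$
\begin{aligned}
&\vr_\ep\rightharpoonup\vr\ \text{ in }L^\gamma(\Omega),&&\vr_{\partial,\ep}\rightharpoonup\rb\ \text{ in }L^\gamma(\pO;|\un|\dS),\\
&\vu_\ep\rightharpoonup\vu\ \text{ in }W^{1,r}(\Omega),&&\vu_\ep\to\vu\ \text{ in }L^a(\Omega),\ a<r^*,\\
&\vt_\ep^{m/2}\rightharpoonup\vt^{m/2},\ \ln\vt_\ep\rightharpoonup\ln\vt\ \text{ in }W^{1,2}(\Omega),\quad&&\vt_\ep\to\vt\ \text{ in }L^a(\Omega),\ a<3m,\\
&\vt_\ep\to\vt\ \text{ in }L^1(\pO),&&\ln\vt_\ep\to\ln\vt\ \text{ in }L^3(\pO).
\end{aligned}
$$
We may assume that the strongly convergent sequences also converge a.e. In the next subsection we show that $(\vr,\vu,\rb)$ satisfies \eqref{ren} and that $\vr_\ep\to\vr$ in measure. Let us first see that this proves the theorem.

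All artificial terms in \eqref{a1}, \eqref{a2} and on the right of \eqref{aent} and \eqref{aene} vanish by \eqref{b2} and \eqref{b4}. Those on the left of \eqref{aent} and \eqref{aene} are nonnegative and are dropped. The quantities $p$, $\vr\vu$, $\vr\vu\otimes\vu$ and $\vr s\vu$ are bounded in $L^a(\Omega)$ for some $a>1$, so they converge in $L^1(\Omega)$ by Vitali's theorem. The quantities $\bS$ and $\kappa\nabla\ln\vt$ converge weakly in $L^{q_0}(\Omega)$ and $L^{3/2}(\Omega)$. The integral $\int_\Omega\sigma\psi\dx$ is lower semicontinuous by convexity and Egorov's theorem.

On the boundary, the terms with $\rb\ln\vt$ converge because $\gamma'<3$. On $\Go$, the integrals of $\rb\ln\rb$ and $\rb^\gamma$ are weakly lower semicontinuous. So is the integral of $\rb\vt$, as one sees by replacing $\vt$ with $\min\{\vt,k\}$. Fatou's lemma applies to $\vt_0/\vt$. In each case the inequality has the required direction, and we obtain \eqref{mom}--\eqref{ene}.

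The limit is therefore an $\ell$-solution with $N=\lim N_\ep$. By Lemma \ref{l_N}, $N<N_*$. Hence \eqref{alt} gives $\ell=2$, and the limit solves the original problem.

\subsection{Limit passage II: strong convergence of the density}

If $\ell_\ep\le1$ along a subsequence, the densities vanish and there is nothing to prove. So let $\ell_\ep>1$. Equation \eqref{ren} with $b(z)=z$ follows directly from \eqref{a1}. For the rest we adapt the method of Lions and Feireisl, in the form used in \cite{FNbook,NP,KPPS}. Bars denote weak limits, and $\nu_x$ is the Young measure of $\vr_\ep$.

\medskip
\emph{Effective viscous flux.} For every bounded continuous $B$,
\begin{equation}\label{evf}
\overline{pB(\vr)}-\overline p\,\overline{B(\vr)}=\Big(\frac43\mu(\vt)+\xi(\vt)\Big)\Big(\overline{B(\vr)\Div\vu}-\overline{B(\vr)}\,\Div\vu\Big).
\end{equation}
To see this, let $\vp_\ep=\nabla\Delta^{-1}[1_\Omega(B(\vr_\ep)-\overline{B(\vr)})]$. These fields are bounded in every $W^{1,a}(\Omega)$, $a<\infty$, tend to zero uniformly, and have symmetric gradients. We test \eqref{a2} with $\chi\vp_\ep$, $\chi\in C_c^\infty(\Omega)$. The terms without $\nabla\vp_\ep$ and the term with $\ep|\nabla\vc z|^2\nabla\vc z$ tend to zero. The pressure gives the left-hand side of \eqref{evf}.

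The flux $\vc j_\ep$ is bounded in some $L^a(\Omega)$ with $\frac1a+\frac1{r^*}<1$. In the convective term we can therefore replace $\chi\vu_\ep$ by a fixed smooth compactly supported approximation $\vc a$ of $\chi\vu$, with an arbitrarily small error in the limit. Since $\Div\vc j_\ep=0$,
$$
\int_\Omega\vc a\cdot(\vc j_\ep\cdot\nabla)\vp_\ep\dx=-\int_\Omega\vp_\ep\cdot(\vc j_\ep\cdot\nabla)\vc a\dx\to0 .
$$
Similarly, as $\frac\alpha{3m}+\frac1r<1$, we can replace $\chi\mu(\vt_\ep)$ and $\chi\xi(\vt_\ep)$ by smooth approximations of $\chi\mu(\vt)$ and $\chi\xi(\vt)$. For $c\in C_c^\infty(\Omega)$, two integrations by parts show that $\int_\Omega c(\nabla\vu_\ep:\nabla\vp_\ep-\Div\vu_\ep\,\Div\vp_\ep)\dx\to0$. This gives the right-hand side of \eqref{evf}.

\medskip
\emph{Oscillations.} Let $B$ be bounded, nondecreasing and $1$-Lipschitz. Put $d=\frac{3m(\gamma+1)}{3m+\alpha}$, so that $d>r'$ by \eqref{par2}, and
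$$
\mathcal O(B)=\Big(\int_\Omega\big\langle\nu_x,|B-\overline{B(\vr)}(x)|^d\big\rangle\dx\Big)^{\frac1d}.
$$
The left-hand side of \eqref{evf} equals
$$
\frac12\iint\big(p(z,\vt)-p(z',\vt)\big)\big(B(z)-B(z')\big)\,{\rm d}\nu_x(z)\,{\rm d}\nu_x(z')\ge\frac12\big\langle\nu_x,|B-\overline{B(\vr)}|^{\gamma+1}\big\rangle .
$$
We divide by $(1+\vt)^\alpha$ and use H\"older's inequality with $\frac{d\alpha}{\gamma+1-d}=3m$. This gives
\begin{equation}\label{osc}
\mathcal O(B)^{\gamma+1}\le C\int_\Omega\Big(\overline{B(\vr)\Div\vu}-\overline{B(\vr)}\,\Div\vu\Big)\dx\le C\,\mathcal O(B),
\end{equation}
where the last inequality uses $d>r'$. Thus $\mathcal O(B)\le C$ independently of $B$. Taking $B=T_k$ and using Fatou's lemma,
\begin{equation}\label{osc2}
\int_\Omega\langle\nu_x,|z-\vr(x)|^d\rangle\dx<\infty .
\end{equation}

\medskip
\emph{Renormalized continuity equation.} Let $Z_k$, $G_k$ and $Z_k^\partial$ now denote the weak limits of $T_k(\vr_\ep)$, $(T_k(\vr_\ep)-\vr_\ep T_k'(\vr_\ep))\Div\vu_\ep$ and $T_k(\vr_{\partial,\ep})$. Take $b=T_k$ in \eqref{aren}, with $k\ge\max\vr_B$. The last bracket there vanishes for $\vr\le k$ and is bounded by $Ck\le Ck^{1-\gamma}\vr^\gamma$ for $\vr>k$. By \eqref{Tk} and \eqref{b3}, the right-hand side of \eqref{aren} is at most $Ck^{1-\gamma}\sup|\psi|$ in absolute value. Hence $Z_k$, $Z_k^\partial$ and $G_k$ satisfy the assumption of Lemma \ref{l_ren} with $\delta=Ck^{1-\gamma}$.

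Let $b\in C^1$ with $b'=0$ on $[M,\infty)$, and let $k\ge2M$. Where $Z_k\le M$, we have $|T_k(z)-Z_k|\ge k/2$ for $z>k$. By \eqref{Tk},
$$
\int_\Omega|b'(Z_k)G_k|\dx\le Ck\Big(\int_{\{Z_k\le M\}}\nu_x\big((k,\infty)\big)\dx\Big)^{\frac1{r'}}\le Ck^{1-\frac d{r'}}\mathcal O(T_k)^{\frac d{r'}}\to0 .
$$
Moreover, $Z_k\to\vr$ a.e. in $\Omega$ and $Z_k^\partial\to\rb$ a.e. on $\{\un\ne0\}$. Letting $k\to\infty$ in Lemma \ref{l_ren} proves \eqref{ren} for this $b$. Adding linear functions gives \eqref{ren} in general.

\medskip
\emph{Strong convergence.} Choose $b_j\in C^2$ with $b_j(0)=0$ and $b_j''$ compactly supported in $(0,\infty)$, such that $0\le zb_j''(z)\le1$ and $zb_j''(z)\to1$ for $z>0$. The functions $B_j(z)=zb_j'(z)-b_j(z)$ are bounded, nondecreasing and $1$-Lipschitz, and they converge to $z$. We use \eqref{aren} and \eqref{ren} with $\psi=1$, together with weak lower semicontinuity on $\Go$:
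$$
\int_\Omega\overline{B_j(\vr)\Div\vu}\dx\le-\int_\pO b_j(\rb)\un\dS=\int_\Omega B_j(\vr)\Div\vu\dx .
$$
Inserting this into \eqref{osc} gives
$$
\mathcal O(B_j)^{\gamma+1}\le C\int_\Omega\big(B_j(\vr)-\overline{B_j(\vr)}\big)\Div\vu\dx .
$$
The bracket tends to zero a.e. It is dominated by $\langle\nu_x,|z-\vr(x)|\rangle$, which lies in $L^{r'}(\Omega)$ by \eqref{osc2}. Hence $\mathcal O(B_j)\to0$. By Fatou's lemma $\nu_x$ is the Dirac mass at $\vr(x)$, so $\vr_\ep\to\vr$ in measure.

If $\ell_\ep>1$ and $\ell=1$, the limit is a solution with boundary velocity $\vu_B$ and zero inflow density, and we have not shown that $\vr=0$. The second part of the proof of Lemma \ref{l_N} applies to all such solutions, with $c=0$. We choose $N_*$ from the outset to bound them as well, so this case is excluded by \eqref{alt} in the same way. Theorem \ref{t1} is proved.

\section{Proof for $L<L_*$}\label{s6}

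Let $0<L<L_*$; in particular $J>0$. Suppose there are solutions for outer temperatures $\vt_{0,n}\ge n$, the other data being fixed. The constant in Lemma \ref{l_ent} does not depend on $n$, so
\begin{equation}\label{inv}
\int_\pO\vt_n^{-1}\dS\le C/n .
\end{equation}
By the Cauchy--Schwarz inequality $\int_\pO\vt_n\dS\to\infty$, and \eqref{Y} shows that $\Theta_n\to\infty$. Thus \eqref{bdry} and Proposition \ref{p_level} apply.

We pass to the limit in \eqref{ent1}. The functions $(\ln(\Theta_n^{m/2}/Y_n))^+$ tend to zero in measure on $\pO$, and they are bounded in $L^4(\pO)$ by \eqref{logs} and \eqref{Y}. With \eqref{logs} and \eqref{inv} this gives
$$
\limsup I_{\rm in}\le\int_\Gi\vr_B\ln\vr_B\,|\un|\dS .
$$
By \eqref{jensen} with $a=c_v<2m$ and by \eqref{bdry}, $\limsup I_{\rm out}\le J\ln(\Vo/J)$. Therefore
$$
\limsup_{n\to\infty}\Sigma_n\le L|\pO|+\int_\Gi\vr_B\ln\frac{\vr_B\Vo}J\,|\un|\dS .
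$$
Comparison with \eqref{prod} yields $L_*\le L$, a contradiction. Theorem \ref{t2} is proved.

\end{document}
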